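\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathsf M}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathfrak e}
\newcommand{\uh}{\overline{\mathfrak h}}
\newcommand{\lh}{\underline{\mathfrak h}}
\newcommand{\Wo}{W_0^{s,p}}

\begin{document}
\title{Wiener's Theorem for a Nonlocal Equation\\ with a Measure on the Right-Hand Side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We apply Perron's method to $(-\Delta_p)^su=\mu$ in an arbitrary bounded open set, where $\mu$ is a signed Radon measure, possibly of infinite mass. We estimate the distance between the two Perron solutions. Wiener's resolutivity theorem follows as soon as one of $\mu^+$ and $\mu^-$ has finite mass or finite energy. The estimate is optimal for every $p\ne2$.
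\end{abstract}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases}Lu=\mu&\text{in }\Omega,\\ u=g&\text{in }\R^n\setminus\Omega,\end{cases}
\end{equation}
where $L=(-\Delta_p)^s$ is the fractional $p$-Laplacian:
\[
Lu(x)=2\,\mathrm{PV}\!\int_{\R^n}\frac{\Phi(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,\qquad \Phi(t)=|t|^{p-2}t .
\]
Perron's method offers two candidates for a solution: the infimum $\uh_g$ of the supersolutions above the data, and the supremum $\lh_g$ of the subsolutions below them. The data are \emph{resolutive} when the two agree.

Lindgren and Lindqvist \cite{LL} proved the analogue of Wiener's theorem for \eqref{DP}: in any bounded domain, bounded continuous data are resolutive if $\mu$ is a bounded function. The later developments of the method in \cite{KKP} and \cite{BBK} concern $\mu=0$. In \cite{BBK} continuity is required only at the boundary points, and the data may be changed on a set of capacity zero. For finite measures, solutions were constructed by approximation in \cite{KMS}. We know of no resolutivity theorem for the nonlinear problem \eqref{DP} with an unbounded right-hand side.

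Our standing assumptions are:
\begin{itemize}
\item $n\ge1$, $0<s<1$ and $1<p<\infty$;
\item $\Omega$ is a nonempty bounded open set;
\item $\mu=\mu^+-\mu^-$ is a signed Radon measure in $\Omega$, finite on compact sets;
\item $g$ is bounded and measurable on $\R^n\setminus\Omega$.
\end{itemize}
Thus $\mu$ may charge sets of capacity zero, and it may grow at any rate near $\partial\Omega$.

The growth is measured as follows. The \emph{excess} $\ex(\nu)\in[0,\infty]$ of a Radon measure $\nu\ge0$ is the infimum of the numbers $e_0$ for which one can write
\begin{equation}\label{split}
\nu=\nu'+\nu'',\qquad \nu',\nu''\ge0,\qquad \nu'(\Omega)<\infty,\qquad \nu''\le Lw\ \text{ in }\Omega,
\end{equation}
with $w\in W^{s,p}_{\rm loc}(\Omega)$ and $0\le w\le e_0$ in $\R^n$. Finite measures have excess zero. So do measures of finite energy, that is, those in the dual of $\Wo(\Omega)$; see Remark \ref{energy}.

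\begin{thm}\label{main}
If $g$ is lower semicontinuous at every point of $\partial\Omega$ and $\ex(\mu^-)<\infty$, then
\[
\lh_g\le\uh_g\le\lh_g+\ex(\mu^-)\qquad\text{a.e. in }\Omega .
\]
If $g$ is upper semicontinuous at every point of $\partial\Omega$, the same holds with $\mu^+$ in place of $\mu^-$.
\end{thm}

\begin{cor}[Wiener's theorem]\label{wiener}
Let $g$ be continuous at every point of $\partial\Omega$, and let one of $\mu^+$ and $\mu^-$ have excess zero. Then $\lh_g=\uh_g$. This function is identically $+\infty$, identically $-\infty$, or, when extended by $g$, a solution of $Lu=\mu$. It is a solution if both excesses are finite.
\end{cor}

This covers every $f\in L^1(\Omega)$, every finite signed measure, and every nonnegative Radon measure. For $\mu=0$, Theorem \ref{main} extends the resolutivity in \cite{BBK} from continuous to semicontinuous data.

One would like to have $\lh_g=\uh_g$ whenever $|\mu|$ has a bounded potential. This is so for $p=2$ (Remark \ref{linear}). It is false for every other $p$, and the constant $1$ in front of the excess cannot be lowered.

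\begin{thm}\label{sharp}
Let $n\ge1$, $0<s<1$, $p\neq2$ and $0<\theta<1$. There are a bounded open set $\Omega$, connected if $n\ge2$, and a right-hand side $f\in C^\infty(\Omega)$ with the following properties. We have $\ex(f^-)\le1$, and $|f|\le Lw$ for a bounded $w\ge0$. The Perron solutions with data $g=0$ are bounded, and $\uh_0-\lh_0>\theta$ on a set of positive measure.
\end{thm}

The idea of Theorem \ref{main} is that the boundary condition can be enforced at all boundary points, up to the excess, by adding a measure of small mass to $\mu$. The effect of this correction is small however large $\mu$ is.

We also need a comparison principle for singular measures. It rests on truncation estimates of the kind introduced in \cite{B6}, and on comparing one solution with multiples of the other, an old device for isolated singularities \cite{KV}. Uniqueness for measure data is the subject of the very recent preprint \cite{SOLA}. We do not use it, and we claim no priority for the comparison principle, which is only a tool here.

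Theorem \ref{sharp} is inspired by the failure of subadditivity for nonlinear harmonic measures \cite{KLW,LMW}. Its proof uses the ``strange term'' of \cite{CM}, whose fractional version is in \cite{Foc}. When $sp>n$ it uses instead the limits at infinity of Morrey extremals, studied for two points in \cite{Tav}.

\section{Preliminaries}

\paragraph{Spaces and notation.}
We write $\delta u=u(x)-u(y)$, $dm=|x-y|^{-n-sp}dx\,dy$, and
\[
[u]^p=\iint|\delta u|^p\,dm,\qquad \E(u,\varphi)=\iint\Phi(\delta u)\,\delta\varphi\,dm .
\]
In $[u]_D$ the integration is over $D\times D$. The space $\Wo(G)$ is the closure of $C_0^\infty(G)$ in $W^{s,p}(\R^n)$. The theorems of Sobolev, Poincar\'e, Morrey and Rellich are used freely \cite{DPV}. Truncation at $\pm k$ is denoted by $T_k$, and $d\omega=(1+|x|)^{-n-sp}dx$.

Put $q=\max\{p,2\}$ and $\kappa=\min\{1,p-1\}$. If $|a|,|b|\le S$, then
\begin{equation}\label{elem}
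cS^{p-q}|a-b|^{q-1}\le|\Phi(a)-\Phi(b)|\le CS^{p-1-\kappa}|a-b|^\kappa .
\end{equation}
By \emph{iteration} we mean the following fact. If $y\ge1$ is bounded on $[r_0,r_1]$ and $y(r)\le C(R-r)^{-a}y(R)^\vartheta$ for $r<R$, where $\vartheta<1$, then $y(r_0)$ is bounded in terms of $C,a,\vartheta$ and $r_1-r_0$.

If $\tilde u=u$ outside a set $F$ at positive distance from $G$, then in $G$
\begin{equation}\label{far}
L\tilde u(x)-Lu(x)=2\int_F\frac{\Phi(u(x)-\tilde u(y))-\Phi(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\end{equation}
This is how the right-hand side is changed in \cite{LL}.

Let $|v|\le M$, $0\le\eta\le1$ and $\bar\eta=\max\{\eta(x),\eta(y)\}$. The product rule and Young's inequality give the Caccioppoli estimate
\begin{equation}\label{cacc}
\E\bigl(v,(2M-v)\eta^p\bigr)+\tfrac12\iint|\delta v|^p\bar\eta^p\,dm\le CM^p[\eta]^p ,
\end{equation}
whenever the integrals are finite.

\paragraph{Notion of solutions.}
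The class $\T(\Omega)$ consists of the $u$ with $\int|u|^{p-1}d\omega<\infty$ and
\[
\Theta(u,D):=\sup_{k\ge1}\frac1k\iint_{D\times D}|\delta u|^{p-1}|\delta T_ku|\,dm<\infty\qquad\text{for all }D\Subset\Omega .
\]
It contains every $u\in W^{s,p}_{\rm loc}(\Omega)$ with $\int|u|^{p-1}d\omega<\infty$. A \emph{supersolution} is a function $v\in\T(\Omega)$ with $\E(v,\varphi)\ge\int\varphi\,d\mu$ for all $0\le\varphi\in C_0^\infty(\Omega)$. We then write $Lv\ge\mu$. Subsolutions and solutions are defined accordingly. The integral $\E(v,\varphi)$ converges absolutely by the next lemma.

\begin{lemma}\label{class}
Let $u,v\in\T(\Omega)$ and let $D\Subset\Omega$ be smooth. Put
\[
W=1+|u|+|v|,\qquad W^*=\max\{W(x),W(y)\},\qquad S=|\delta u|+|\delta v|,
\]
and $\Theta=1+\Theta(u,D)+\Theta(v,D)$. There are $\beta>0$ and $\vartheta<1$, depending only on $n,s,p$, such that for $\Lambda\ge1$ and with integration inside $D\times D$,
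\begin{gather}
\iint_{W^*\ge\Lambda}S^{p-1}|x-y|\,dm\le C\Theta^\vartheta\Lambda^{-\beta},\label{high}\\
\iint_{W^*\le\Lambda}\Bigl(\frac{S^p}{W^*}+S^{p-1}|\delta\log W|\Bigr)dm\le C\Theta\log2\Lambda .\label{low}
\end{gather}
The constant depends on $u$ and $v$ only through a bound for $\int_DW^{p-1}$.
\end{lemma}

\begin{proof}
We have $\|T_ku\|^p_{W^{s,p}(D)}\le C\Theta k$, and the same for $v$. By Sobolev's inequality, $|D\cap\{W\ge k\}|\le C(\Theta k^{1-p})^\chi$ for some $\chi\in(1,2)$. This measure is also at most $Ck^{1-p}$, and we take the geometric mean of the two bounds. By H\"older's inequality, the pairs with $k\le W^*<2k$ contribute to \eqref{high} at most
\[
C(\Theta k)^{1/p'}|D\cap\{W\ge k\}|^{1/p}\le C\Theta^{1/p'+\chi/(2p)}k^{-(\chi-1)/(2p')}.
\]
Sum over $k=2^i\Lambda$.

The integrand in \eqref{low} is at most
\[
C\int_1^{2\Lambda}\bigl(|\delta u|^{p-1}|\delta T_ku|+|\delta v|^{p-1}|\delta T_kv|\bigr)\frac{dk}{k^2}.
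\]
For the term $S^p/W^*$, use $W^*\le k\le2W^*$. This term dominates the other one unless, say, $W(y)>8W(x)$. In that case we may assume $|u(y)|\ge\frac7{16}W(y)$. Then $|\delta u|\ge cS$, and $|\delta T_ku|\ge k/2$ for $2W(x)\le k\le\frac7{16}W(y)$.
\end{proof}

\begin{lemma}\label{compact}
{\rm(a)} Let $u\in\T(\Omega)\cap W^{s,p}_{\rm loc}(\Omega)$ solve $Lu=\lambda$, and let $D\Subset D'\Subset\Omega$. Then $\Theta(u,D)$ is bounded in terms of $D$, $D'$, $|\lambda|(D')$ and $\int|u|^{p-1}d\omega$.

{\rm(b)} Suppose that $\Theta(u_j,D)$ is bounded for each $D\Subset\Omega$, that the functions $|u_j|^{p-1}$ are uniformly $\omega$-integrable, and that $u_j$ converges a.e. outside $\Omega$. Then a subsequence converges a.e. to some $u\in\T(\Omega)$. Along it, $\Theta(u,D)\le\liminf\Theta(u_j,D)$ and $\E(u_j,\varphi)\to\E(u,\varphi)$ for $\varphi\in C_0^\infty(\Omega)$.
\end{lemma}

\begin{proof}
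(a) Pairs of distant points are controlled by $\int|u|^{p-1}d\omega$, so it suffices to treat concentric balls. Test with $\eta T_ku$, where the cutoff $\eta$ equals $1$ on $B_r$ and is supported in $B_{(r+R)/2}$. By \eqref{high},
\[
\Theta(u,B_r)\le|\lambda|(B_R)+\iint|\delta u|^{p-1}|\delta\eta|\,dm\le \frac{C(1+\Theta(u,B_R))^\vartheta}{(R-r)^{n+sp}} .
\]
Now iterate.

(b) Rellich's theorem, applied to the truncations, gives the subsequence. Fatou's lemma gives the bound. The integrals $\E(u_j,\varphi)$ converge by Vitali's theorem. Indeed, in $D\times D$ the pairs with a large value of $|u_j|$ are controlled by \eqref{high}, and on the other pairs $\Phi(\delta u_j)$ is bounded in $L^{p'}(m)$. Outside $D\times D$ we use the uniform integrability.
\end{proof}

\paragraph{Existence.}
A \emph{regular datum} is a bounded measurable function $\gamma$ on $\R^n$ that is Lipschitz near $\overline\Omega$. For $\lambda$ in the dual of $\Wo(\Omega)$, minimization of the energy gives a unique solution $H_\gamma\lambda\in\gamma+\Wo(\Omega)$ of $Lu=\lambda$. Testing with the positive part of a difference shows that it increases with $\gamma$ and with $\lambda$. We call a finite measure \emph{tame} if it belongs to this dual.

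Fix a ball $B^*$ at distance at least $1$ from $\Omega$, and put
\[
N(t)=\int_{B^*}\Phi(t-\gamma(y))\,dy .
\]
This is an increasing homeomorphism of $\R$, and $|N(t)|$ grows like $|t|^{p-1}$.

\begin{lemma}\label{contr}
Let $u=H_\gamma\lambda$ and $u'=H_\gamma\lambda'$, with $\lambda,\lambda'$ tame. Then
\begin{equation}\label{L1}
\int_\Omega|N(u)-N(u')|\,dx\le C|\lambda-\lambda'|(\Omega),\qquad C=C(n,s,p,\Omega,B^*).
\end{equation}
If $|u'|\le M$ and $|\lambda-\lambda'|(\Omega)\le M$, then $|u|^{p-1}$ lies in a uniformly integrable family that depends only on $M$ and $\Omega$.
\end{lemma}

\begin{proof}
Put $z=u-u'$ and $X=\Phi(\delta u)-\Phi(\delta u')$. If $h$ is nondecreasing and Lipschitz, with $h(0)=0$ and $|h|\le1$, then testing with $h(z)$ gives
\[
\iint|X|\,|\delta h(z)|\,dm\le|\lambda-\lambda'|(\Omega).
\]
Let $h\to\operatorname{sign}$ and keep only $\Omega\times B^*$. This gives \eqref{L1}.

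Next take $h(z)=T_1(z-T_kz)$ with $k$ large. If $|z(x)|>2k$ and $|z(y)|\le k$, then $|X|\ge c|z(x)|^{p-1}$. Since $\int_{\R^n\setminus A}|x-y|^{-n-sp}dy\ge c|A|^{-sp/n}$ for every set $A$, we get
\[
\int_{|z|>2k}|z|^{p-1}dx\le CM\,|\{|z|>k\}|^{sp/n}.
\]
By \eqref{L1}, the right-hand side tends to zero uniformly as $k\to\infty$.
\end{proof}

\paragraph{A perturbation estimate.}
The point of the next bound is that it does not involve the energy of $w$.

\begin{lemma}\label{pert}
Let $G$ be open with diameter at most $M$. Let $w,\chi,z$ have finite energy on $G\times\R^n$, that of $\chi$ being at most $M$. Suppose that $|w|\le M$, that $Lw$ has one sign in $G$, that $z_+\in\Wo(G)$, and that
\[
\E(w+\chi+z,\varphi)\le\E(w,\varphi)+M[\varphi]\qquad\text{for }0\le\varphi\in\Wo(G).
\]
Then $[(z-t)_+]\le C(n,s,p,M,t)$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Put $z_t=(z-t)_+$ and $S=|\delta w|+|\delta\chi|+|\delta z_t|$. We integrate over the pairs with a point in $\{z>t\}$, and set $\Sigma=1+\iint S^pdm$.

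Take $\varphi=z_t$. By monotonicity, $\delta z$ may be replaced by $\delta z_t$ inside $\Phi$. Then \eqref{elem} gives
\[
\iint S^{p-q}|\delta z_t|^q\,dm\le C\iint S^{p-\kappa}|\delta\chi|^\kappa\,dm+C[z_t]\le C\Sigma^{1-\kappa/p}.
\]
By H\"older's inequality, $[z_t]^p\le C\Sigma^{1-\kappa/q}$.

For $0\le\tau<t$, apply \eqref{cacc} to $w$ or $-w$ with $\eta=\min\{1,z_\tau/(t-\tau)\}$. This yields $\Sigma\le C(t-\tau)^{-p}(1+[z_\tau]^p)$. Iteration completes the proof.
\end{proof}

\section{The Comparison Principle}

\begin{thm}\label{comp}
Let $u,v\in\T(\Omega)$ and $Lu\le\mu\le Lv$. Suppose that for each $\e>0$ there is a compact $K\subset\Omega$ such that, a.e. in $\R^n\setminus K$, we have $u\le v+\e$ and $v$ is bounded below. Then $u\le v$ a.e.
\end{thm}

\begin{proof}
Fix $\e<1$, the set $K$, and a smooth $D$ with $K\subset D\Subset\Omega$. After adding a constant to both functions, $v\ge0$ outside $K$. We use the notation of Lemma \ref{class}.

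Let $0<\e'<1$. For $t=(t_1,t_2)\in(0,\e')\times(\e,2\e)$ put
\[
z_t=u-(1+t_1)v-t_2,\qquad \chi_t=1_{\{z_t>0\}},\qquad X_t=\Phi(\delta u)-\Phi((1+t_1)\delta v).
\]
The function $\chi_t$ vanishes outside $K$, and $X_t\delta\chi_t\ge0$. Let $P(x,y)$ and $\Delta(x,y)$ be the averages over $t$ of $X_t\delta\chi_t$ and $|\delta\chi_t|$. We shall prove that
\begin{equation}\label{goal}
\iint P\,dm\le C_p\,\e'|\mu|(D).
\end{equation}
This suffices. If $u(x)>v(x)+2\e$ and $y\notin\Omega$, then $P(x,y)$ has a positive limit as $\e'\to0$. By Fatou's lemma such points $x$ form a null set. Below, constants other than $C_p$ may depend on $\e,\e',u,v,D$.

\medskip\noindent\textbf{Step 1: pointwise estimates.}
The proportion of parameters $t$ with $|z_t(x)|\le\lambda W(x)$ is at most $C\lambda$. Indeed, if $|u(x)|\ge4(1+|v(x)|)$, then $|z_t(x)|\ge cW(x)$. Otherwise the gradient of $t\mapsto z_t(x)$ is comparable to $W(x)$.

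When $\delta\chi_t\ne0$ we have $|\delta z_t|=|z_t(x)|+|z_t(y)|$. Hence a proportion at least $\Delta/2$ of the parameters satisfy both $\delta\chi_t\neq0$ and $|\delta z_t|\ge cW^*\Delta$. By \eqref{elem} and $S\le2W^*$,
\begin{equation}\label{pw1}
W^*\Delta\le CS,\qquad P\ge cS^{p-q}(W^*)^{q-1}\Delta^q\ge c(W^*)^{p-1}\Delta^q .
\end{equation}
With Young's inequality we obtain, for every $\lambda>0$,
\begin{equation}\label{pw2}
(W^*)^{p-1}\Delta^p\le C\frac{S^p}{W^*},\qquad (W^*)^{p-1}\Delta^p\le\lambda\frac{S^p}{W^*}+C_\lambda P .
\end{equation}

\noindent\textbf{Step 2: testing.}
Let $\rho_r$ be a mollifier supported in $2r<|x|<3r$, and put $\varphi=\chi_t*\rho_r$. For small $r$ the equations give $\iint X_t\delta\varphi\,dm\le C_p\e'|\mu|(D)$. Let
\[
A_r(x)=r^{-n}\int_{r<|x-x'|<4r}\Delta(x,x')\,dx'.
\]
The average over $t$ of $|\varphi-\chi_t|$ is at most $CA_r$. When $|x-y|\le r$, that of $|\delta\varphi|$ is at most $CA_r(x)|x-y|/r$. Therefore
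\[
\iint_{|x-y|>r}P\,dm\le C_p\e'|\mu|(D)+C\iint A_r(x)S^{p-1}\min\Bigl\{1,\frac{|x-y|}r\Bigr\}dm .
\]
The functions $A_r$ are bounded, are supported near $K$, and tend to zero in $L^1$. So the part of the last integral with $y\notin D$ tends to zero.

Average the inequality with respect to $dr/r$ over $(\varrho,r_0)$, and put $\ell=\log(1/\varrho)$. We obtain
\begin{equation}\label{avg}
\iint P\,dm\le C_p\e'|\mu|(D)+C\limsup_{\varrho\to0}\frac I\ell ,
\end{equation}
where
\[
I=\iiint\Delta(x,x')\,S(x,y)^{p-1}\min\{1,R/r\}\,R^{-sp}\,\frac{dx\,dx'\,dy}{r^nR^n}.
\]
From now on $x,x',y\in D$, $r=|x-x'|>\varrho$ and $R=|x-y|$.

\medskip\noindent\textbf{Step 3: $I=O(\ell)$.}
Take $\Lambda=\varrho^{-1/\beta}$. By \eqref{high}, the triples with $W^*(x,y)\ge\Lambda$ contribute $O(1)$, and we discard them. By \eqref{high} and \eqref{low}, the integral of $S^p/W^*$ over the pairs in $D$ at distance greater than $\varrho$ is $O(\ell)$. Let $Q$ be the integral of $(W^*)^{p-1}\Delta^p$ over the same pairs. Then $Q=O(\ell)$ by \eqref{pw2}.

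Put $\tau=\min\{r/R,R/r\}$ and $a=\frac12\min\{s,1-s\}$, so that
\[
\min\{1,R/r\}R^{-sp}\le\tau^{2a}r^{-s}R^{-s(p-1)} .
\]
Fix $J\ge2$. A triple is \emph{of the first kind} if $W(y)\le J\tau^{-a}W(x)$. There the integrand is at most
\[
J\tau^a\cdot\frac{W(x)^{1/p'}\Delta(x,x')}{r^s}\cdot\frac{S(x,y)^{p-1}}{W^*(x,y)^{1/p'}R^{s(p-1)}} .
\]
The integrals $\int\tau^ar^{-n}dx'$ and $\int\tau^aR^{-n}dy$ are bounded. By H\"older's inequality and \eqref{low}, these triples contribute at most $CJQ^{1/p}\ell^{1/p'}$.

For the other triples, those \emph{of the second kind}, we have $\tau^{-a}<W(y)/W(x)$. With $x,y$ fixed, $\int r^{-n}dx'$ is therefore at most $C|\delta\log W|$. By \eqref{low},
\begin{equation}\label{second}
\iiint_{\text{second kind}}S(x,y)^{p-1}R^{-sp}\,\frac{dx\,dx'\,dy}{r^nR^n}\le C\ell ,
\end{equation}
with $C$ independent of $J$. Thus $I=O(\ell)$, and $P\in L^1(m)$ by \eqref{avg}.

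\medskip\noindent\textbf{Step 4: $I=o(\ell)$.}
The second inequality in \eqref{pw2} now gives $Q=o(\ell)$. This disposes of the first kind.

Let $0<\lambda<1$. By \eqref{second}, the triples of the second kind with $\Delta(x,x')\min\{1,R/r\}\le\lambda$ contribute at most $C\lambda\ell$. For the rest, $\Delta(x,x')>\lambda$, $r<R/\lambda$ and $W(y)>J$. Since $\Delta$ obeys the triangle inequality, one point $\xi\in\{x,x'\}$ has $\Delta(\xi,y)>\lambda/2$. Also $|\xi-y|\le2R/\lambda$. By \eqref{pw1},
\[
S(x,y)^{p-1}R^{-n-sp}\le C_\lambda P(\xi,y)\,|\xi-y|^{-n-sp}.
\]
Integration of $r^{-n}$ in the other one of $x,x'$ gives a factor $C\ell$. Hence
\[
\limsup_{\varrho\to0}\frac I\ell\le C\lambda+C_\lambda\iint_{W(y)>J}P\,dm .
\]
Let $J\to\infty$ and then $\lambda\to0$. This proves \eqref{goal}.
\end{proof}

\section{Perron's Method}

The \emph{upper class} $\mathscr U_g$ consists of the supersolutions $v$ of $Lv=\mu$ in $\Omega$ such that
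\begin{itemize}
\item[(i)] $\operatorname*{ess\,lim\,inf}_{\Omega\ni x\to\xi}v(x)\ge g(\xi)$ for every $\xi\in\partial\Omega$,
\item[(ii)] $v\ge g$ a.e. in $\R^n\setminus\Omega$.
\end{itemize}
The \emph{lower class} $\mathscr L_g$ is defined symmetrically. Solutions with signed measures need not have values at all points. We therefore take
\[
\uh_g=\inf\mathscr U_g,\qquad \lh_g=\sup\mathscr L_g
\]
in the lattice of measurable functions $\Omega\to[-\infty,\infty]$ modulo null sets.

Since $\partial\Omega$ is compact, Theorem \ref{comp} applies to every $u\in\mathscr L_g$ and $v\in\mathscr U_g$. Hence $\lh_g\le\uh_g$.

Bounded weak supersolutions above the data belong to $\mathscr U_g$, and similarly for $\mathscr L_g$. So in the situation of \cite{LL} we recover, almost everywhere, the solution constructed there.

\section{Boundary Values and Barriers}

Fix smooth open sets $D_1\Subset D_2\Subset\cdots$ exhausting $\Omega$. Fix also mollifiers $\rho_j$ whose radii are less than $\operatorname{dist}(D_j,\partial\Omega)$ and tend to zero. A measure $\nu$ split as in \eqref{split} is approximated by
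\begin{equation}\label{nuj}
\nu_j=(\nu'1_{D_j})*\rho_j+\nu_j'',\qquad \nu''_j=\nu''1_{D_j}.
\end{equation}
These measures are tame, because $\nu''\le Lw$ and $w\in W^{s,p}_{\rm loc}(\Omega)$.

Put $w_j=H_0\nu_j''$. Then $0\le w_j\le e_0$. To see this, solve in $D_i$, compare with $w$, and let $i\to\infty$. Consequently
\begin{equation}\label{ref}
\inf\gamma-e_0\le H_\gamma(-\nu_j'')\le\sup\gamma .
\end{equation}

\begin{prop}\label{barrier}
Let $\gamma$ be a regular datum, $e>e_0$ and $\e>0$. There is a compact $K\subset\Omega$ such that, for all large $j$, some tame $\sigma_j\ge0$ satisfies
\[
\sigma_j(\Omega)\le\e,\qquad H_\gamma(\sigma_j-\nu_j)\ge\gamma-e\quad\text{a.e. in }\Omega\setminus K .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: isolating the singularities.}
Choose a smooth $D\Subset\Omega$ with $\nu'(\Omega\setminus D)<\e/4$ and $\nu(\partial D)=0$. Choose a neighbourhood $G\Subset\Omega$ of $\partial D$ with $\nu(\overline G)<\e/4$. Put
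\[
\hat\nu_j=\nu_j1_{D\setminus G}+\nu_j''1_{\Omega\setminus(D\cup G)},\qquad u_j=H_\gamma(-\hat\nu_j)\le\sup\gamma .
\]
For large $j$, the measure $\nu_j-\hat\nu_j\ge0$ has mass less than $\e/2$. By \eqref{L1} and \eqref{ref}, the integrals $\int|u_j|^{p-1}d\omega$ are bounded.

In $G$ we have $Lu_j=0$. By \cite[Theorem 1.1]{DKP}, the supremum of $|u_j|$ on a ball is bounded by its tail and its $L^p$ mean on the doubled ball, provided the latter lies in $G$. We use $|u_j|^p\le|u_j|^{p-1}\sup|u_j|$ and iterate. Thus the $u_j$ are uniformly bounded in a smaller neighbourhood $G'$ of $\partial D$.

The set $F=D\setminus G'$ has positive distance from $\Omega'=\Omega\setminus\overline D$. Take a ball $B_R\Supset\Omega$. Let $b=u_j$ on $F$, and $b=-w_j-\sup|\gamma|-\Lambda1_{B_R}$ elsewhere. By \eqref{far},
\[
Lb\le-\nu_j''+C-c\Lambda^{p-1}\qquad\text{in }\Omega' .
\]
For a large $\Lambda$, independent of $j$, comparison gives $u_j\ge b$. So the $u_j$ are uniformly bounded outside $F$.

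Write $\tilde v=v1_{\R^n\setminus F}$. By \eqref{far} there is an $M$, independent of $j$, such that
\begin{equation}\label{cut}
|\tilde v|\le M\ \text{ in }\R^n,\qquad |L\tilde v-Lv|\le M\ \text{ in }\Omega' ,
\end{equation}
whenever $v\in\gamma+\Wo(\Omega)$ and $u_j\le v\le\sup\gamma$.

\medskip\noindent\textbf{Step 2: the bad set has small capacity.}
Let $\gamma'=\gamma-\zeta$, where $0\le\zeta\in C_0^\infty(\Omega)$ is so large that $\gamma'\le-M$ near $\overline D$. Let $b_j\in\gamma'+\Wo(\Omega')$ solve $Lb_j=-\nu_j''-M$ in $\Omega'$. The sequence $b_j$ decreases, and $b_j\le\tilde u_j$ by \eqref{cut}.

Fix $0<t\le1$ with $3t\le e-e_0$. Apply Lemma \ref{pert} with $w=w_j$ and $\chi=-\gamma'$. It shows that $(\gamma'-b_j-w_j-t)_+$ is bounded in $\Wo(\Omega')$. Since $b_j$ decreases, a weak limit $\Psi\in\Wo(\Omega')$ satisfies $\Psi\ge\gamma'-b_j-e_0-t$ for every $j$.

For $\varphi\in C_0^\infty(\Omega')$ put
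\[
\psi=\min\{1,|\Psi-\varphi|/t\},\qquad K=\overline D\cup\operatorname{supp}\zeta\cup\operatorname{supp}\varphi .
\]
We can make $[\psi]$ as small as we please by the choice of $\varphi$. Moreover,
\begin{equation}\label{good}
u_j\ge\gamma-e+t\qquad\text{a.e. in }\{\psi<1\}\cap(\Omega\setminus K).
\end{equation}

\noindent\textbf{Step 3: an obstacle problem.}
Minimize the energy with right-hand side $-\hat\nu_j$ among the $v\in\gamma+\Wo(\Omega)$ with $v\ge\gamma-e$ a.e. in $\Omega\setminus K$. The minimizer $v_j$ satisfies $u_j\le v_j\le\sup\gamma$. Also, $\tau_j=Lv_j+\hat\nu_j$ is a nonnegative measure in the dual of $\Wo(\Omega)$.

Let $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$. By \eqref{good}, the function $v_j-t(\eta-\psi^p)_+$ is admissible. Hence $\langle\tau_j,(\eta-\psi^p)_+\rangle=0$, and so $\tau_j(\Omega)\le\langle\tau_j,\psi^p\rangle$.

Estimate \eqref{cacc} for $w_j$ gives $\langle\nu''_j,\psi^p\rangle\le C[\psi]^p$. In $\Omega'$ we have $\tau_j\le L\tilde v_j+\nu_j''+M$. So \eqref{cacc} for $\tilde v_j$ gives
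\[
M\langle\tau_j,\psi^p\rangle\le\langle\tau_j,(2M-\tilde v_j)\psi^p\rangle\le C[\psi]^p+3M\langle\nu_j''+M,\psi^p\rangle\le C[\psi]^p .
\]
The constant is independent of $j$ and $\varphi$. We can therefore arrange that $\tau_j(\Omega)\le\e/2$. Take $\sigma_j=\tau_j+\nu_j-\hat\nu_j$.
\end{proof}

\section{Wiener's Resolutivity Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry we treat only the first assertion. Define
\[
g_k(x)=\inf_{y\notin\Omega}\{g(y)+k|x-y|\}\quad\text{if }\operatorname{dist}(x,\Omega)<1/k,
\]
and $g_k=g$ elsewhere. These regular data increase with $k$, and they converge to $g$ at every point outside $\Omega$. They all define the same function $N$.

Fix $e>\ex(\mu^-)$ and $0<\e<1$. Split $\nu=\mu^-$ as in \eqref{split} with $e_0<e$, and form $\nu_j$ by \eqref{nuj}. For $j\ge k$ let $\mu_{kj}=(\mu^+1_{D_k})*\rho_j$. Apply Proposition \ref{barrier} to $\mu^-$ with datum $g_k$, and to $\mu^+1_{D_k}$ with datum $-g_k$. For large $j$ we get tame measures $\sigma_{kj},\tau_{kj}\ge0$ of mass at most $2^{-k}\e$, such that
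\[
H_{g_k}(\sigma_{kj}-\nu_j)\ge g_k-e,\qquad H_{g_k}(\mu_{kj}-\tau_{kj})\le g_k+\e
\]
outside a compact set $K_k\subset\Omega$ independent of $j$. Put
\[
u_{kj}=H_{g_k}(\mu_{kj}-\nu_j-\tau_{kj}),\qquad v_{kj}=H_{g_k}\Bigl(\mu_{kj}-\nu_j+\sum_{i\le k}\sigma_{ij}\Bigr).
\]

For fixed $k$, these right-hand sides differ from $-\nu_j''$ by measures of bounded mass. By \eqref{ref} and Lemmas \ref{compact} and \ref{contr}, we may let $j\to\infty$ along a diagonal subsequence. The limits $u_k,v_k\in\T(\Omega)$ have the following properties:
\begin{itemize}
\item $u_k-\e\in\mathscr L_g$;
\item $v_k$ increases with $k$, and $v_k\ge g_i-e$ in $\Omega\setminus K_i$ for $i\le k$;
\item $Lv_k-(\mu^+1_{D_k}-\mu^-)$ is a nonnegative measure of mass at most $\e$.
\end{itemize}
Since $u_k\le\lh_g+\e$, estimate \eqref{L1} gives
\begin{equation}\label{close}
\int_\Omega\bigl(N(v_k)-N(\lh_g+\e)\bigr)_+dx\le C\e .
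\end{equation}
Let $v=\lim v_k$. If $v=+\infty$ a.e. in $\Omega$, then $\lh_g=+\infty$ by \eqref{close}, and we are done.

Otherwise we claim that $\int_\Omega|v_k|^{p-1}dx$ is bounded. There is a set $A\Subset\Omega$ of positive measure on which $|v_1|<M$ and $v-v_1<M$. Take a cutoff $\eta\in C_0^\infty(\Omega)$ equal to $1$ on $A$. Put
\[
z=v_{kj}-v_{1j}\ge0,\qquad X=\Phi(\delta v_{kj})-\Phi(\delta v_{1j}),\qquad \varphi=(2M-z)_+\eta^p .
\]
Then $\iint X\delta\varphi\,dm\ge0$. By symmetry we consider pairs with $z(x)\ge z(y)$. If $z(x)>2M$, the integrand is $-X\varphi(y)\le0$. If $z(x)\le2M$, then
\[
\delta\varphi\le-\bar\eta^p\delta z+2pM\bar\eta^{p-1}|\delta\eta|.
\]
This is positive only when $\bar\eta\,\delta z\le2pM|\delta\eta|$. Hence the integrand is at most $C(|\delta v_{1j}|^{p-1}|\delta\eta|+|\delta\eta|^p)$. By \eqref{high},
\[
\iint_{z(x)>2M}X\varphi(y)\,dm\le C
\]
independently of $k$ and $j$. Let $j\to\infty$ and keep only $x\in\Omega$, $y\in A$. There $\varphi(y)\ge M$ and $X\ge c|v_k(x)|^{p-1}-C(1+|v_1(x)|^{p-1})$. The claim follows.

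Lemma \ref{compact}(a), applied to $v_{kj}$, now bounds $\Theta(v_k,D)$ independently of $k$. By part (b), $v\in\T(\Omega)$, and $Lv-\mu$ is a nonnegative measure of mass at most $\e$. Since $v\ge g_i-e$ near $\partial\Omega$ for every $i$, we have $v+e\in\mathscr U_g$. Thus \eqref{close} yields
\[
\int_\Omega\bigl(N(\uh_g-e)-N(\lh_g+\e)\bigr)_+dx\le C\e .
\]
Let $\e\to0$ and then $e\to\ex(\mu^-)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wiener}]
Say $\ex(\mu^-)=0$, and write $h=\lh_g=\uh_g$. Suppose that $h\not\equiv+\infty$. By the proof above, both classes are then nonempty, so $N(h)\in L^1(\Omega)$.

Take $e=\e$ in that proof, and call the resulting function $v^\e$. From $h\le v^\e+\e$ and \eqref{close} we get $N(v^\e)\to N(h)$ in $L^1(\Omega)$. As before, $\Theta(v^\e,D)$ is bounded. Lemma \ref{compact}(b) gives $Lh=\mu$.

Finally, we saw that $\mathscr L_g\ne\emptyset$ when $\ex(\mu^-)<\infty$. By symmetry, $\mathscr U_g\neq\emptyset$ when $\ex(\mu^+)<\infty$.
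\end{proof}

\begin{rem}\label{energy}
Let $\nu\ge0$ have finite energy, and let $w=H_0\nu$ be quasicontinuous. Test with $\varphi\min\{1,j(e-w)_+\}$ and let $j\to\infty$. This gives $L\min\{w,e\}\ge\nu1_{\{w<e\}}$. Since $\nu(\{w\ge e\})\le[w]^p/e$, we have $\ex(\nu)=0$.
\end{rem}

\begin{rem}\label{linear}
Let $p=2$ and $|\mu|\le Lw$ with $w\ge0$ bounded. By linearity, the potentials $w_k=\lim_jH_0(|\mu|1_{D_j\setminus D_k})$ decrease to zero. Adding $w_k$ to an upper function for $\mu1_{D_k}$ gives an upper function for $\mu$, and similarly from below. So continuous data are resolutive, by Corollary \ref{wiener}.
\end{rem}

\begin{rem}
The proofs so far are unchanged for a symmetric measurable kernel comparable to $|x-y|^{-n-sp}$.
\end{rem}

\section{A Counterexample}

Let $B$ be the open unit ball. A \emph{plate} is a finite, possibly empty, union of disjoint closed balls in $B$. A \emph{system} consists of finitely many disjoint plates, a real value for each plate, and a bounded source $f$. Its \emph{potential} is the minimizer of
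\[
J(u)=[u]^p-p\int fu\,dx
\]
among the $u\in W^{s,p}(\R^n)$ that vanish outside $B$ and take the given values on the plates.

Let $G$ be the \emph{free set}, that is, $B$ minus the plates. The admissible variations form $\Wo(G)$ \cite{FSV}. By comparison, the potential is $1$-Lipschitz in the values. By \eqref{far}, it is bounded in terms of the values and $\|f\|_\infty$. When $sp>n$, finite sets may also serve as plates in Lemma \ref{replace} and Section \ref{super}.

\subsection{Means}

A \emph{mean} is a function $\M:\R^l\to\R$, nondecreasing in each variable, with $\M(\lambda a+c)=\lambda\M(a)+c$ for all real $\lambda,c$. Means are $1$-Lipschitz for the maximum norm.

We call $\M$ \emph{attainable} if the following holds. Suppose we are given a plate $E$, further plates, a source, a number $\e>0$, and finitely many choices of $a\in\R^l$ and of values on the further plates. Then there are disjoint plates $F_1,\dots,F_l$ in the interior $E^\circ$ with this property: for each choice, replacing $E$ with value $\M(a)$ by the $F_i$ with values $a_i$ changes the potential by less than $\e$ in $L^1$.

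Pointwise limits of attainable means are attainable. So are compositions $\M(\M_1(a),\dots,\M_l(a))$: split each $F_i$ in turn, and unite the plates that carry the same variable.

\begin{prop}\label{nonlin}
The identity and the mean $(a_1+a_2)/2$ are attainable. If $p\ne2$, some nonlinear mean is attainable.
\end{prop}

This is proved in Section \ref{means}. It follows that all convex combinations of the coordinates are attainable.

\begin{lemma}\label{median}
If $p\ne2$, the median of three numbers is attainable.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the basis of $\R^3$. Let $\mathcal R$ be the set of points $(\mathsf N(e_1),\mathsf N(e_2),\mathsf N(e_3))$, where $\mathsf N$ runs through the attainable means of three variables. It is compact and convex, and it contains $e_1,e_2,e_3$.

Let $\M$ be a nonlinear attainable mean. The set $\mathcal R$ is stable under coordinatewise application of $\M$. So are its translates and dilates, and hence its tangent cones.

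No tangent cone can lie between $\{\nu\cdot x=0\}$ and $\{\nu\cdot x\le0\}$ with $\nu_1\nu_2\nu_3\ne0$. Otherwise, apply $\M$ to the points $(a_i/\nu_1,\,b_i/\nu_2,\,-(a_i+b_i)/\nu_3)$. This gives $\M(a)+\M(b)\le\M(a+b)$ for all $a,b$. Since $\M$ is odd, it would be linear.

In particular, $\mathcal R$ does not lie in the plane through $e_1,e_2,e_3$, so it has interior points. Such a convex set is the intersection of its supporting half-spaces at points where the supporting plane is unique \cite[Theorem 18.8]{Roc}. Suppose that $0\notin\mathcal R$. Then one of these half-spaces is $\{\nu\cdot x\le c\}$ with $c<0$. All $\nu_i=\nu\cdot e_i$ are negative, and the tangent cone is $\{\nu\cdot x\le0\}$. This is impossible.

Thus some attainable $\mathsf N$ vanishes at $e_1,e_2,e_3$. Whenever two arguments agree, $\mathsf N$ returns their common value. By monotonicity it is the median.
\end{proof}

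\subsection{Replacing a value by a source}

\begin{lemma}\label{replace}
Let $U$ be the potential of a system with source $f$ and free set $G$, and let $a\in\R$. Let $u_j$ be uniformly bounded potentials with sources $f+f_j$ and free sets $G_j$. Let $W_j$ be uniformly bounded functions of finite energy with $W_j\to a$ a.e. Assume:
\begin{itemize}
\item[\rm(i)] every compact subset of $G$ lies in $G_j$ for large $j$, and $f_j\to0$ in $L^1_{\rm loc}(G)$;
\item[\rm(ii)] weak limits of functions in $\Wo(G_j)$ belong to $\Wo(G)$;
\item[\rm(iii)] $LW_j$ has one sign in $G_j$, and $LW_j-f_j$ is bounded in the dual of $\Wo(G_j)$;
\item[\rm(iv)] $z_j=u_j-W_j-U+a$ tends to zero uniformly outside $G_j$.
\end{itemize}
Then $u_j\to U$ in $L^1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{pert} with $w=\pm W_j$ and $\chi=\pm(U-a)+t$. For each $t>0$, the functions $(\pm z_j-2t)_+$ are eventually bounded in $\Wo(G_j)$. Hence a subsequence of $u_j$ converges a.e. to some $u$. The difference $z=u-U$ satisfies $(\pm z-t)_+\in\Wo(G)$ for all $t>0$. By Lemma \ref{compact}, $Lu=f$ in $G$.

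On pairs with a point in $\{z>2t\}$ we have $|\delta z|\le C_t|\delta(z-t)_+|$, so $u$ has finite energy there. We may therefore test the equations of $u$ and $U$ with $(z-2t)_+$, approximating it by smaller nonnegative functions with compact support. This gives $z\le2t$. In the same way $z\ge-2t$.
\end{proof}

\begin{lemma}\label{battery}
Consider finitely many systems with the same plates and source $f$, in which the plate $E$ has the value $a$. Let $\e>0$. There are a plate $F\subset E^\circ$, a function $0\le\sigma\in C_0^\infty(E^\circ\setminus F)$, and $\psi\in W^{s,p}(\R^n)$ with $0\le\psi\le1_E$, such that
\[
L(1-\psi)\ge\sigma\qquad\text{in }\R^n\setminus F .
\]
Moreover, the potentials change by less than $\e$ in $L^1$ when $E$ is replaced by $F$ with value $0$, and $f$ by $f+\Phi(a)\sigma$.
\end{lemma}

\begin{proof}
Since the identity is attainable, we may first replace $E$ by a plate $E'\subset E^\circ$. Consider the cubes of a grid of side $h$ that lie in $E'$. Let $F_h$ be the union of the concentric closed balls of radius $rh$, where $r^n=h^{sp/2}$. Then $|F_h|\to0$. If $\varphi$ vanishes on $F_h$, then on each of the cubes
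\[
\int_Q|\varphi|^p\,dx\le Cr^{-n}h^{sp}[\varphi]_Q^p .
\]
This gives condition (ii) of Lemma \ref{replace}.

Let $\psi_h$ minimize $[\psi]^p+\Lambda_h\int|\psi|^p$ subject to $\psi=1$ on $F_h$ and $\psi=0$ outside $E$. We take $\Lambda_h$ so large that $\psi_h\to0$ in $L^p$, and along a sequence also a.e. We have $0\le\psi_h\le1$. The function $\psi_h$ is also minimal when only $\psi\le0$ is required outside $E$. Put $\sigma_h=\Lambda_h\psi_h^{p-1}1_{E\setminus F_h}$. Then
\[
\sigma_h':=L(1-\psi_h)-\sigma_h\ge0\quad\text{in }\R^n\setminus F_h,\qquad\sigma_h'=0\quad\text{in }E^\circ\setminus F_h .
\]

By \eqref{cacc}, the energy of $\psi_h$ is locally bounded outside $E'$. Hence $L\psi_h\to0$ there, and so $\sigma_h\to0$ in $L^1_{\rm loc}(\R^n\setminus E')$. Let $\zeta$ be a cutoff that equals $1$ near $\overline B\setminus E^\circ$ and vanishes near $E'$. For test functions $\varphi$ in $B\setminus F_h$,
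\[
|\langle\sigma_h',\varphi\rangle|\le\E(1-\psi_h,\zeta|\varphi|)\le C[\varphi].
\]

The potentials with value $0$ on $F_h$ and source $f+\Phi(a)\sigma_h$ are uniformly bounded. This follows by comparison with $\pm(|a|(1-\psi_h)+C+C1_{2B})$. So Lemma \ref{replace} applies with $W_h=a(1-\psi_h)$.

Fix a small $h$. The function $\sigma_h$ is bounded, and it is continuous in $E^\circ\setminus F_h$ by interior regularity. Approximate it from below by a smooth $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $\frac12\le\theta<1$. It is enough to produce a gap arbitrarily close to $\theta$. Put $b=\theta/(1-\theta)\ge1$. By Lemma \ref{median}, the mean
\[
\mathsf T(x,y,z)=\operatorname{median}\{x,\ \theta y+(1-\theta)z,\ z\}
\]
is attainable. It satisfies
\begin{equation}\label{gate}
\mathsf T(c,-1,b)=c\quad\text{for }c\in\{0,\theta\},\qquad \mathsf T(0,0,b)=\theta .
\end{equation}

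\paragraph{The construction.}
At stage $k$ we have a plate $C_k$, a plate $Z_k$ with value $0$, and a smooth source $f_k$. Let $U_k^c$ be the potential when $C_k$ has the value $c$. We start with $C_0=\overline B_{1/2}$, $Z_0=\emptyset$ and $f_0=0$. Stage $k$ arises from stage $k-1$ in three moves.
\begin{enumerate}
\item Use $\mathsf T$ to split $C_{k-1}$ into plates $C_k,E_k^-,E_k^+$, for the three choices of values in \eqref{gate}.
\item Apply Lemma \ref{battery} to $E_k^+$ with $a=b$. Let $V_k$ be the resulting potential with value $0$ on both $C_k$ and $E_k^-$, and let $G_k'$ be its free set.
\item Apply Lemma \ref{battery} to $E_k^-$ with $a=-1$.
\end{enumerate}
The two new plates with value $0$ are added to $Z_{k-1}$, and the two new sources to $f_{k-1}$. By \eqref{gate} we can arrange that
\[
\|U_k^c-U_{k-1}^c\|_1\le2^{-k}\e\quad(c=0,\theta),\qquad\|V_k-U_{k-1}^\theta\|_1\le2^{-k}\e .
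\]
Thus $U_k^0\to U$ and $V_k\to V$ in $L^1$, where $\|U\|_1\le\e$ and $\|V-U_0^\theta\|_1\le\e$.

Let $\Omega$ be the increasing union of the sets $G_k=B\setminus(C_k\cup Z_k)$. It is connected if $n\ge2$. The later sources are supported in $C_k$, so $f=\lim f_k$ is smooth in $\Omega$.

\paragraph{The size of $f$.}
Let $w=1-\sum\psi_k^\pm$, with the functions from Lemma \ref{battery}. Their supports lie in the disjoint plates $E_k^\pm$, which form a locally finite family in $\Omega$. Near $E_k^\pm$ we have $w=1-\psi_k^\pm$, and $w\le1-\psi_k^\pm$ everywhere. Near the other points of $\Omega$ we have $w=1$. By \eqref{far}, $Lw\ge\sum\sigma_k^\pm$ in $\Omega$.

Hence $0\le w\le1$, $f^-\le Lw$ and $|f|\le L(bw)$. In particular $\ex(f^-)\le1$, and the Perron solutions lie between $-bw$ and $bw$.

\paragraph{The gap.}
Let $v\in\mathscr U_0$ and $t>0$. Then $v\ge-t$ a.e. outside a compact subset of $\Omega$. For large $k$ this compact set lies in $G_{k-1}\subset G_k'\subset\Omega$.

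The function $V_k$ solves $LV_k=f$ in the smooth set $G_k'$ and vanishes outside it. It is continuous in $\R^n$ by the exterior sphere condition \cite[Section 3]{LL}. Theorem \ref{comp} in $G_k'$ gives $V_k\le v+t$. Hence $\uh_0\ge V$. The same argument in $G_k$ gives $\lh_0\le U$.

Finally, $U=V=0$ outside $\Omega$, while $\int_{C_0}|V-U-\theta|\,dx\le2\e$. So $\uh_0-\lh_0\ge\theta-2\e/|C_0|$ on a subset of $\Omega$ of positive measure. \qed

\section{Explicit Means}\label{means}

It remains to prove Proposition \ref{nonlin}.

\subsection{The case $sp\le n$}

Let $\M(a)$ be the minimum point of $F(t)=\frac1l\sum_{i=1}^l|t-a_i|^p$. For $l=1$ and $l=2$ this is the identity and the midpoint. For $l=3$ it is symmetric, and
\[
\M(1,0,0)=(1+2^{1/(p-1)})^{-1},
\]
so it is linear only if $p=2$. We show that $\M$ is attainable.

\paragraph{One cell.}
Let $Q=(-\frac12,\frac12)^n$. Let $c(r)$ be the minimum of $[u]^p$ among functions equal to $1$ on $B_r$ and to $0$ outside $B_{1/4}$. Points have capacity zero, so $c(r)\to0$ as $r\to0$. Put $t=c(r)^{1/(2p)}$.

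Suppose that $[u]_Q^p\le c(r)$, and that $u$ either has mean zero on $Q$ or vanishes outside $B_{1/4}$. The Sobolev--Poincar\'e inequality, with an exponent $\bar p>p$, gives
\begin{equation}\label{small}
\int_Q(u-t)_+^p\,dx\le Ct^{p-\bar p}[u]_Q^{\bar p}=o(c(r)).
\end{equation}

This has two consequences. First, if $u$ is the minimizer, then $\phi_r=(u-t)_+/(1-t)$ is admissible, and
\[
[\phi_r]^p=(1+o(1))c(r),\qquad \|\phi_r\|_p^p=o(c(r)).
\]
Second, let $u$ equal a constant $\alpha$ on $B_r$, and let $u_Q$ be its mean. Then, uniformly in $u$,
\begin{equation}\label{cell}
[u]_Q^p\ge(1-o(1))\,c(r)\,|\alpha-u_Q|^p .
\end{equation}
To see this we may assume $\alpha=1$, $u_Q=0$ and $[u]^p_Q\le c(r)$. Multiplying $(u-t)_+$ by a fixed cutoff gives
\[
(1-t)c(r)^{1/p}\le[u]_Q+C\|(u-t)_+\|_{L^p(Q)},
\]
and \eqref{small} applies.

\paragraph{Many cells.}
Fix $\gamma>0$ and define $h$ by $h^{-sp}c(r)=\gamma$. Consider the cubes $h(\iota+Q)\subset E$ with $\iota\in\mathbb Z^n$. Let $F_i$ be the union of the balls $\overline B(h\iota,hr)$ with $\iota_1\equiv i\pmod l$. Let $u_r$ be the new potential, and $U$ the original one.

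A competitor for $u_r$ is $U+\chi$, where $\chi=(a_i-\M(a))\phi_r(x/h-\iota)$ in each of the cubes. On the pairs with $|x-y|<h/2$, the energy of $U$ tends to zero and different cubes do not interact. On the other pairs, the energy of $\chi$ is at most $Ch^{-sp}\|\phi_r\|_p^p\to0$. Hence
\[
\limsup_{r\to0}J(u_r)\le J(U)+\gamma|E|\min F .
\]

Let $u_r\to u$ in $L^p$ along a subsequence. Use Fatou's lemma for the pairs with $|x-y|>\sqrt n\,h$, and \eqref{cell} for the pairs in a common cube. This gives
\[
\liminf J(u_r)\ge J(u)+\gamma\int_EF(u)\,dx .
\]
So $u$ has the prescribed values on the other plates and outside $B$, and
\[
J(u)+\gamma\int_E(F(u)-\min F)\,dx\le J(U).
\]

The functions with these properties form a compact subset of $L^1$, which decreases as $\gamma$ grows. By the uniqueness of $U$, the intersection of these sets is $\{U\}$. It remains to choose $\gamma$ large and then $r$ small.

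\subsection{The case $sp>n$}\label{super}

Functions of finite energy are now continuous. Let $Y=\{y_1,\dots,y_l\}$, and let $w_a$ minimize $[w]$ among the functions on $\R^n$ with $w(y_i)=a_i$. We call $w_a$ an \emph{extremal} for $Y$. It is unique, increases with $a$, and lies between $\min a$ and $\max a$. It satisfies $\E(w_a,\varphi)=0$ whenever $[\varphi]<\infty$ and $\varphi=0$ on $Y$.

We use the strong minimum principle: a continuous solution of $Lw=0$ that attains its infimum over $\R^n$ at an interior point is a.e. constant \cite[Corollary 1.4]{LW}.

\paragraph{The limit at infinity.}
Suppose that $Y\subset B_R$, that an extremal satisfies $w\le c$ for $R\le|x|\le3R$, and that
\begin{equation}\label{screen}
2^{n+sp}\int_{B_R}(w-c)_+^{p-1}dx\le\int_{B_R}(c-w)_+^{p-1}dx .
\end{equation}
Then $w\le c$ outside $B_R$. Indeed, test with $(w-c)_+1_{\{|x|>3R\}}$. By \eqref{screen}, the pairs with a point in $B_R$ give a nonnegative total. So the test function vanishes.

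Choose $|x_j|\to\infty$ with $w_a(x_j)\to\alpha_0:=\liminf_{|x|\to\infty}w_a$. By \eqref{cacc}, a subsequence of $w_a(|x_j|x)$ converges locally uniformly in $\R^n\setminus\{0\}$ to a solution. This solution attains its infimum $\alpha_0$ on the unit sphere, so it is constant. Thus \eqref{screen} applies with any $c>\alpha_0$ and $R=|x_j|$ large. Hence the limit
\[
\M_Y(a)=\lim_{|x|\to\infty}w_a(x)
\]
exists, and it is a mean. For one point it is the identity. For two points it is the midpoint, by symmetry.

If $a\ge0$ and $a\ne0$, then $\M_Y(a)>0$. Indeed, $w_a>0$ outside $Y$, and \eqref{screen} applies to $-w_a$ with a small negative $c$.

\paragraph{$\M_Y$ is attainable.}
First replace $E$ by a finite subset of $E^\circ$. As the subset becomes dense, the potentials converge, by Morrey's inequality and lower semicontinuity.

Next replace its points $x_0$, one at a time, by $x_0+\e Y$ with the values $a_i$. Lemma \ref{replace} applies with $W_\e=w_a((x-x_0)/\e)$.

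Finally replace the points by small balls. The potentials converge again, since a function in $W^{s,p}$ can be approximated by functions that are constant near finitely many given points and keep their values there.

\paragraph{Nonlinearity.}
Suppose that every $\M_Y$ is linear. For $z\notin Y$, the function $w_a$ is also an extremal for $Y'=Y\cup\{z\}$. Hence
\[
\M_Y(a)=\M_{Y'}(a,0)+w_a(z)\,\M_{Y'}(0,1).
\]
Since $\M_{Y'}(0,1)>0$, the extremal $w_a$ is linear in $a$. So sums of extremals for $Y$ are extremals for $Y$.

Let $\pi_y$ be the extremal with $\pi_y(0)=0$ and $\pi_y(y)=1$, and put $Q(y)=[\pi_y]^p$. For distinct nonzero $y,z$ there are numbers $Q(y,z)$ such that, when $\varphi(0)=0$,
\[
\E(\pi_y,\varphi)=Q(y)\varphi(y),\qquad \E(\pi_y+\pi_z,\varphi)=Q(y,z)\varphi(y)+Q(z,y)\varphi(z).
\]
We claim that $Q(y,z)=Q(y)$.

Put $v=1-\pi_y$. For $t\le1$ we have $[\min\{v,t\}]^p\le\E(v,\min\{v,t\})=Q(y)t$. Morrey's inequality, with $t=v(x)$, gives
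\[
v(x)\le C|x-y|^\alpha,\qquad\alpha=\frac{sp-n}{p-1}.
\]
Let $\eta_r(x)=(1-|x-y|/r)_+$, so that $[\eta_r]=Cr^{n/p-s}$. Then
\[
\iint|\delta\pi_y|^{p-1}|\delta\eta_r|\,dm\le C[\min\{v,Cr^\alpha\}]^{p-1}[\eta_r]+Cr^n\int_{|x|>2r}|x|^{-2n}dx\le C .
\]

For a.e. $y$, the energy of $\pi_z$ on $B_r(y)\times\R^n$ is $O(r^n)$, by Lebesgue's theorem. For such $y$,
\[
\iint|\delta\pi_z|^{p-1}|\delta\eta_r|\,dm\le Cr^{n-s}\to0 .
\]
Now use $|\Phi(a+b)-\Phi(a)|\le\e|a|^{p-1}+C_\e|b|^{p-1}$ with the test function $\eta_r$. This proves the claim for a.e. $y$. The functions $\pi_y$ arise from one another by similarities, so $y\mapsto\pi_y$ is continuous in the seminorm. Hence the claim holds for all $y$.

Take $\varphi=1$ near $z$ with $\varphi(0)=0$. For $y$ near $z$ we get
\[
\E(\pi_y+\pi_z,\varphi)=Q(y)+Q(z).
\]
Letting $y\to z$ gives $2^{p-1}Q(z)=2Q(z)$. Thus $p=2$, and Proposition \ref{nonlin} is proved. \qed

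\vspace{-2.2\baselineskip}
\begingroup\renewcommand{\section}[2]{}
\endgroup
\end{document}
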